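# A short proof of the property (T) threshold for hexagonal random groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odrzygóźdź proved that the threshold for property (T) in the hexagonal model of random groups is density 1/3, and that random groups in the square model fail (T) below density 3/8. We give a short proof of both theorems. A parity count shows that the ordinary antipodal walls are trees as abstract graphs. This suffices to rule out (T) even though the walls may cross themselves. The proof also locates the hexagonal threshold up to logarithmic factors.

## 1. Introduction

Let $S$ be a set of $n$ generators, and let $W$ be the set of cyclically reduced words of length $k$ in $S^{\pm1}$. Let $R$ be a uniformly random $N$-element subset of $W$. The *$k$-gonal model at density $d$* is the group $\langle S\mid R\rangle$ with $N=\lfloor(2n-1)^{kd}\rfloor$. It is called the *square model* for $k=4$ and the *hexagonal model* for $k=6$. An event holds *with overwhelming probability* (w.o.p.) if its probability tends to 1 as $n\to\infty$.

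**Theorem 1.**

- (a) If $k=6$ and $N=o(n^2/\log^2 n)$, then w.o.p. $\langle S\mid R\rangle$ does not have (T).
- (b) If $k=6$ and $N/(n^2\log n)\to\infty$, then w.o.p. $\langle S\mid R\rangle$ has (T).
- (c) If $k=4$ and $N=o(n^{3/2}/\log n)$, then w.o.p. $\langle S\mid R\rangle$ does not have (T).

In particular, the sharp density threshold for (T) in the hexagonal model is $1/3$, and (T) fails w.o.p. in the square model at every density $d<3/8$.

### Previous results

The two density statements are the main theorems of Odrzygóźdź [Od19], who had earlier shown that (T) fails in the square model for $d<1/3$ [Od16]. Ashcroft [A22] treats all $k$ by a different method, but for even $k$ his range is $d<1/4$. I know of no proof other than that of [Od19] which reaches $1/3$ for hexagons or $3/8$ for squares.

Property (T) for hexagons above $1/3$ is deduced in [Od19] from work of Żuk [Z] and Kotowski–Kotowski [KK]. It was extended to other lengths by Montee [M] and Ashcroft [A23]. Recently, Orlef and Odrzygóźdź [OO] proved (T) in the square model for $d>5/12$, and Oppenheim [Op] proved it in Gromov's model for $d>1/4$.

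### What is new

The difficult part is the failure of (T). The proof in [Od19] first derives a non-planar isoperimetric inequality using the Gromov–Cartan–Hadamard theorem. It analyses self-crossings of walls through collared diagrams, trees of loops and trees of diagrams. It then bends the walls to make them embedded, and finishes with the theorems of Stallings and Sageev.

None of these steps is needed here, nor is hyperbolicity or torsion-freeness. Three observations replace them.

1. A wall defines a cocycle mod 2, and hence has two sides, whether or not it crosses itself.
2. To exclude a cycle in a wall, fill one side of it by a disc, cut the picture into small pieces, and read each piece mod 2 in the Cayley complex. No cancellation between the disc and the wall has to be analysed (Proposition 6).
3. After adding one relation $t^2=1$, the generator $t$ exchanges the two sides of a wall.

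The resulting proof of (a) and (c) occupies Sections 2–5. Its only probabilistic step is a union bound. The logarithmic ranges in (a) and (c) are stronger than the results of [Od19]. Part (b) is a routine application of Żuk's criterion and is proved in Section 6.

Several ingredients are borrowed. The walls are the hypergraphs of Ollivier and Wise [OW]. Sorting relators by multiplicity, as in Lemma 4, comes from Ollivier's treatment of Gromov's density theorem [Ol]. Elements exchanging the sides of a wall are used in [MP, Od19]. The affine action in Section 5 is the standard one associated with walls; compare [NR]. I claim no novelty for Lemma 5: an area bound obtained by separation into small planar pieces is credited to Mghirbi and Douglas in [BLMM, §7].

### Classical facts used for (a) and (c)

**Property (T)** [BHV, Chapters 1–2]. It passes to quotients, and to and from subgroups of finite index. The group $\mathbb Z$ does not have it. A group with (T) fixes a point in every affine isometric action on a real Hilbert space (Delorme). It stabilises a vertex or an edge in every action on a tree (Watatani).

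**Van Kampen's lemma** [MW, §2]. A *side* of a face in a 2-complex is an edge of its polygon before attachment. Each side *lies on* an edge of the complex. Call a combinatorial map $Z\to X$ *reduced* if distinct sides lying on the same edge of $Z$ map to distinct sides in $X$. Every null-homotopic closed edge path in $X$ is the boundary path of a reduced disc diagram $D\to X$. Here $D$ is a finite contractible planar 2-complex.

**The planar separator theorem** [LT, Theorem 2]. For every $K\ge1$, a planar graph with $m$ vertices has a set of $O(m/\sqrt K)$ vertices whose removal leaves components with at most $K$ vertices.

Make each removed vertex a part by itself. This gives an absolute constant $C_0$ with the following property. The vertices of any planar multigraph with $m$ vertices and degrees at most 6 can be partitioned into parts of size at most $K$, with at most $C_0m/\sqrt K$ edges joining different parts. We call these the *cut edges*.

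## 2. Sparse presentations

In Sections 2–5, $k\in\{4,6\}$. Write $k=2q+2$, so that $q\in\{1,2\}$. For $0<\eta\le1$ put
$$\alpha=\frac{k+q+\eta}{2},\qquad K=\left\lceil (20C_0/\eta)^2\right\rceil .$$
With this $K$, the separator theorem gives at most $\eta m/20$ cut edges.

Fix a generator $t\in S$. A finite presentation $\langle S\mid R\rangle$ with relators of length $k$ is *$\eta$-sparse* if, for all $j\le K$,

> any $j$ distinct relators together involve at least $\alpha j$ generators other than $t$.

**Theorem 2.** A group with an $\eta$-sparse presentation does not have (T).

Parts (a) and (c) of Theorem 1 follow from Theorem 2 and the next lemma.

**Lemma 3.** Let $\eta=1/\log n$ and $N=o(n^{1+q/2}/\log^q n)$. Then the random presentation is $\eta$-sparse w.o.p.

*Proof.* Note that $K=O(\log^2n)$. Let $1\le j\le K$ and $b=\lfloor\alpha j\rfloor$, so that $j\le b\le5j<n$ for large $n$. A set of $j$ words violating the condition is written using $t$ and at most $b$ other generators. Since $\binom xy\le(3x/y)^y$, the number of such sets is at most
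$$\binom nb\binom{(2b+2)^k}{j}\le\Big(\frac{3n}{j}\Big)^{\alpha j}\Big(\frac{3(12j)^k}{j}\Big)^j\le\big(Cn^\alpha j^{k-\alpha-1}\big)^j,$$
where $C$ is absolute. Each is contained in $R$ with probability at most $(N/|W|)^j\le(N/n^k)^j$.

Now $k-\alpha=1+q/2-\eta/2$ and $n^{\eta/2}<2$. So the probability of failure is at most
$$\sum_{j\ge1}\big(2CNn^{-1-q/2}K^{q/2}\big)^j=o(1).\qquad\square$$

## 3. Counting free edges

We now prove Theorem 2. Fix an $\eta$-sparse presentation and form the quotient
$$G=\langle S\mid R,\ t^2\rangle .$$
All these relators have even length, so no generator is trivial in $G$.

Let $X$ be the following Cayley complex, with vertex set $G$.

- For each $g\in G$ and $s\in S\setminus\{t\}$, there is an edge from $g$ to $gs$ labelled $s$.
- For each pair $\{g,gt\}$, there is a single unoriented edge labelled $t$.
- For each $g\in G$ and $r\in R$, there is a $k$-gonal face *of type $r$*, attached along the path that reads $r$ from $g$.

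A path reading $t^2$ is a backtrack, so $X$ is simply connected. The group $G$ acts on $X$ by left multiplication, freely on the vertices.

Let $Y$ be a finite set of faces of a 2-complex. An edge is *free in $Y$* if, among all sides of faces in $Y$, exactly one lies on it. Let $\operatorname{fr}(Y)$ be the number of such edges.

**Lemma 4.** Let $Z\to X$ be reduced, for example the identity map of $X$. Every set $Y$ of at most $K$ faces of $Z$ satisfies
$$\operatorname{fr}(Y)\ge(q+\eta)|Y|.$$

*Proof.* Pull back labels and types to $Z$. Let $\mu(r)$ be the number of faces of type $r$ in $Y$, and put $R_\ell=\{r:\mu(r)\ge\ell\}$ for $\ell\ge1$. Then $|R_\ell|\le K$ and $\sum_\ell|R_\ell|=|Y|$. Let $E$ be the set of edges of faces in $Y$.

Suppose that a generator $s\ne t$, or its inverse, is the $i$-th letter of $r$. An $s$-edge of $X$ carries the $i$-th side of only one face of type $r$. As the map is reduced, the $i$-th sides of the $\mu(r)$ faces of type $r$ in $Y$ lie on distinct edges of $Z$. Hence the number of $s$-edges in $E$ is at least
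$$\max\{\mu(r): r\text{ involves }s\}=\#\{\ell: R_\ell\text{ involves }s\}.$$
Summing over $s\neq t$ and using sparseness gives $|E|\ge\sum_\ell\alpha|R_\ell|=\alpha|Y|$.

Counting sides gives $k|Y|\ge2|E|-\operatorname{fr}(Y)$. Therefore $\operatorname{fr}(Y)\ge(2\alpha-k)|Y|=(q+\eta)|Y|$. $\square$

**Lemma 5.** Every closed edge path $p$ in $X$ bounds a disc diagram with at most $|p|/q$ faces.

*Proof.* Take a reduced diagram $D$ for $p$, with $m$ faces. Form the planar graph with a vertex for each face of $D$ and an edge for each edge of $D$ that carries two sides. Partition it by the separator theorem.

An edge that is free in some part is either dual to a cut edge or lies on the boundary of $D$. In the first case it is free in two parts, and in the second case in one. Summing Lemma 4 over the parts gives
$$(q+\eta)m\le|p|+2\cdot\frac{\eta m}{20}.$$
So $qm\le|p|$. $\square$

## 4. Walls are trees

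The *wall graph* has one vertex for each edge of $X$. For each pair of opposite sides of each face it has one edge, called a *chord*, joining the edges of $X$ on which those sides lie. A *wall* is a connected component of the wall graph. A wall may contain several chords of the same face.

**Proposition 6.** Every wall is a tree.

*Proof.* Suppose that distinct chords $c_1,\dots,c_L$ form a cycle, where $L\ge1$ and indices are taken mod $L$. Say that $c_i$ crosses the face $\sigma_i$ from its *entry side*, lying on the edge $e_{i-1}$, to its *exit side*, lying on $e_i$. These $2L$ sides are distinct. The faces $\sigma_i$ need not be distinct, but each occurs at most $k/2\le3$ times.

**Step 1: fill one side of the cycle.** Deleting the entry and exit sides of $c_i$ from the boundary of the polygon $\sigma_i$ leaves two arcs of $q$ sides each. They run from the two endpoints of $e_{i-1}$ to those of $e_i$.

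For $i=1,\dots,L$, choose one of these arcs, $p_i$, so that each starts where the previous one ends. If $p_L$ does not end at the start of $p_1$, it ends at the other endpoint of $e_L=e_0$. In that case append the exit side of $c_L$ to $p_L$. Then $p=p_1\cdots p_L$ is a closed path of length at most $qL+1$. By Lemma 5 it bounds a diagram $D\to X$ with at most $L+1$ faces.

Draw $D$ in the sphere. Its complement is an open disc with boundary path $p$. Divide this disc by $L$ spokes into $L$ *sectors*, so that the $i$-th sector borders $p_i$. Let $\Gamma$ be the dual graph of the resulting subdivision of the sphere. Its vertices are the faces of $D$ and the sectors.

Mark each edge of $\Gamma$ with an edge of $X$, as follows.

- An edge dual to an edge of $D$ is marked with the image of that edge.
- The edge dual to the spoke between sectors $i$ and $i+1$ is marked with $e_i$.

The graph $\Gamma$ is planar, has at most $3L$ vertices, and has degrees at most $\max(k,q+3)\le6$. Partition it by the separator theorem. If $\operatorname{cut}(Q)$ denotes the number of edges leaving a part $Q$, then
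$$\sum_Q\operatorname{cut}(Q)\le2\cdot\frac{\eta}{20}\cdot3L<\frac{\eta L}{3}.\tag{1}$$

**Step 2: read one part mod 2.** Fix a part $Q$. Let $I$ be the set of indices of the sectors in $Q$. For a face $\tau$ of $X$, let $a(\tau)$ be the number of faces of $D$ that belong to $Q$ and map to $\tau$. Define a set of faces of $X$ by
$$Y=\{\sigma_i:i\in I\}\cup\{\tau:a(\tau)\text{ is odd}\}.$$
Then $|I|/3\le|Y|\le K$. We claim that
$$\operatorname{fr}(Y)\le q|Y|+\operatorname{cut}(Q).\tag{2}$$

Call a side $x$ of a face $\sigma\in Y$ *exposed* if the edge $e$ on which it lies is free in $Y$ and marks no edge of $\Gamma$ leaving $Q$. To prove (2), it suffices to show that each $\sigma\in Y$ has at most $q$ exposed sides. An exposed side $x$ of $\sigma$, lying on $e$, has two properties.

**(i)** *It is not the entry or exit side of any $c_i$ with $i\in I$.*

Otherwise $e$ marks an edge of $\Gamma$ dual to a spoke of sector $i$. This edge does not leave $Q$, so the sectors on both sides of the spoke belong to $Q$. The corresponding faces belong to $Y$, and they put both an exit side and an entry side on $e$. This is impossible, because $e$ is free.

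**(ii)** *We have $a(\sigma)\equiv\#\{i\in I: p_i\text{ contains }x\}\pmod 2$.*

Count the ends, at vertices of $Q$, of the edges of $\Gamma$ marked $e$. No such edge leaves $Q$, so the total is even. The faces of $D$ contribute
$$\sum_\tau a(\tau)\cdot\#\{\text{sides of }\tau\text{ lying on }e\}.$$
This is congruent to $a(\sigma)$, since every $\tau$ with $a(\tau)$ odd belongs to $Y$, and $x$ is the only side of a face of $Y$ lying on $e$. For the same reason, a sector $i\in I$ contributes 1 along $p_i$ if $p_i$ contains $x$, and 0 otherwise. Its spokes contribute nothing, by (i). This proves (ii).

Now fix $\sigma\in Y$ and consider the number of indices $i\in I$ with $\sigma_i=\sigma$.

- *There are none.* Then $a(\sigma)$ is odd and the right side of (ii) is 0. So $\sigma$ has no exposed side.
- *There is exactly one.* By (i), the exposed sides lie in the two arcs determined by $c_i$. By (ii), they all lie in the chosen arc if $a(\sigma)$ is odd, and all in the other arc if $a(\sigma)$ is even. So there are at most $q$.
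- *There are at least two.* Then (i) excludes four sides, leaving at most $k-4\le q$.

This proves (2).

**Step 3: sum over the parts.** Lemma 4, applied to the identity map of $X$, gives $\operatorname{fr}(Y)\ge(q+\eta)|Y|$. Together with (2), this yields
$$\operatorname{cut}(Q)\ge\eta|Y|\ge\eta|I|/3.$$
The sets $I$ partition $\{1,\dots,L\}$. So $\sum_Q\operatorname{cut}(Q)\ge\eta L/3$, contradicting (1). $\square$

## 5. Proof of Theorem 2

If $|R|<|S|$, then $\langle S\mid R\rangle$ maps onto $\mathbb Z$ and we are done. So assume $|R|\ge|S|$. Then $G$ is infinite. Otherwise the wall graph would be a finite forest with at most $|G||S|$ vertices and at least $2|G||R|$ edges.

Suppose that $\langle S\mid R\rangle$ has (T). Then so does $G$.

**A wall whose sides are exchanged.** Let $\Lambda$ be the wall containing the $t$-edge $\{1,t\}$. Opposite sides of a face lie on edges of the same wall, so every face has an even number of sides on edges belonging to $\Lambda$. Since $X$ is simply connected, there is a function $h:G\to\{\pm1\}$ that changes sign exactly across the edges belonging to $\Lambda$. It is unique up to sign.

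Let $G$ act on functions by $(gf)(v)=f(g^{-1}v)$, and let $\Omega$ be the orbit of $h$. The element $t$ reverses the edge $\{1,t\}$, so it preserves $\Lambda$, and $th=\pm h$. Since $(th)(1)=h(t)=-h(1)$, we have $th=-h$. Hence $\Omega$ is closed under negation.

**The orbit $\Omega$ is finite.** Define $\xi:\Omega\to\{\pm1\}$ by $\xi(f)=f(1)$. Then $(g\xi)(f)=f(g)$. Each edge of $X$ belongs to just one wall, so at most two members of $\Omega$ change sign across it. Following a path from $1$ to $g$ shows that $g\xi-\xi$ has finite support.

Thus $G$ acts isometrically on the affine Hilbert space $\xi+\ell^2(\Omega)$. By (T) it has a fixed point. Since $G$ is transitive on $\Omega$, this fixed point is a constant function $c$, and $\xi-c\in\ell^2(\Omega)$. Each pair $\{f,-f\}\subseteq\Omega$ contributes $(1-c)^2+(1+c)^2\ge2$ to $\|\xi-c\|^2$. So $\Omega$ is finite.

**The contradiction.** The stabiliser $H$ of $h$ therefore has finite index in $G$, and so has (T). It acts on $\Lambda$, which is a tree by Proposition 6. Hence it stabilises a vertex or an edge of $\Lambda$, and therefore a finite nonempty set of vertices of $X$. The action on the vertices of $X$ is free, so $H$ is finite. Then $G$ is finite, a contradiction. $\square$

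This completes the proof of Theorem 1(a) and (c).

## 6. Proof of Theorem 1(b)

We use two standard tools.

**Żuk's criterion** ([Z, Proposition 6]; see also [KK, §2.3]). Let $\langle U\mid T\rangle$ be a finite presentation with cyclically reduced relators of length 3. Its *link* is the multigraph on $U^{\pm1}$ with edges $\{u^{-1},v\}$, $\{v^{-1},w\}$, $\{w^{-1},u\}$ for each $uvw\in T$. If the link is connected and the least positive eigenvalue $\lambda_1$ of its normalised Laplacian exceeds $1/2$, then the group has (T).

**The matrix Chernoff bound** [Tr, Theorem 1.1]. Let $A$ be a sum of independent random positive semidefinite matrices, of dimension at most $m$ and norm at most $B$. Let $\mu_-$ and $\mu_+$ be the least and greatest eigenvalues of $\mathbb EA$. For $0<\delta<1$, the spectrum of $A$ lies in $[(1-\delta)\mu_-,(1+\delta)\mu_+]$ with probability at least $1-2m\exp(-\delta^2\mu_-/(3B))$.

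Adding relators preserves (T), so we may assume $N\le n^{5/2}$. We may then draw the relators independently and uniformly from $W$, since they are w.o.p. distinct.

As in [KK, Od19], we cut each relator into three blocks. Let $V$ be the set of reduced words of length 2, put $m=|V|=2n(2n-1)$, and write $V=U\sqcup U^{-1}$. Each relator has the form $uvw$ with $u,v,w\in V$. This defines a presentation on $U$ with cyclically reduced relators of length 3. The group it presents maps onto the subgroup of $\langle S\mid R\rangle$ generated by $V$, which has index at most 2. So it suffices to verify Żuk's criterion.

The link has no loops. Its unnormalised Laplacian $A$ is a sum of $N$ independent positive semidefinite matrices of norm at most 6, one for each relator.

Consider any of the three pairs $(u^{-1},v)$, $(v^{-1},w)$, $(w^{-1},u)$ of a random relator. It never equals $(y,z)$ if $y$ and $z$ have the same first letter. Otherwise it equals $(y,z)$ with probability $(1+o(1))/m^2$, uniformly in $y$ and $z$. Indeed, $y^{-1}z$ has between $(2n-2)^2$ and $(2n)^2$ completions to a word of $W$, and $|W|\sim(2n)^6$.

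Let $f:V\to\mathbb R$ have sum zero. Then $\sum_{y,z}(f(y)-f(z))^2=2m\|f\|^2$, and pairs with the same first letter contribute at most $4n\|f\|^2$ to this sum. Hence, uniformly in $f$,
$$\mathbb E\langle Af,f\rangle=(6+o(1))\frac Nm\|f\|^2 .$$

By hypothesis $N/(m\log m)\to\infty$. The Chernoff bound therefore shows that w.o.p. the spectrum of $A$ on functions of sum zero lies in $[5N/m,\,7N/m]$. In that case the link is connected. Its degrees are the diagonal entries of $A$, so they are at most $\|A\|\le7N/m$. Consequently
$$\lambda_1=\min_{f\ne0,\ \sum f=0}\ \frac{\langle Af,f\rangle}{\min_{c\in\mathbb R}\sum_y\deg(y)(f(y)-c)^2}\ \ge\ \frac57\ >\ \frac12 .\qquad\square$$
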